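\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\y}{\langle y\rangle}
\newcommand{\ep}{\hfill$\Box$\medskip}
\title{A short proof of a compactness theorem\\ for the Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth, closed, connected Riemannian manifold with
$n\ge3$. By the solution of the Yamabe problem \cite{Y,T,A,S1}, the conformal
class of $g$ contains a metric of constant scalar curvature. We are concerned
with all solutions of the corresponding equation and of its subcritical
versions,
\begin{equation}\label{eq}
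-L_gu=n(n-2)u^p,\qquad u>0\quad\mbox{on } M.
\end{equation}
Here $1<p\le n^*:=\frac{n+2}{n-2}$ and $L_g=\Delta_g-c(n)R_g$, where $R_g$ is
the scalar curvature and $c(n)=\frac{n-2}{4(n-1)}$. Write ${\cal M}_p$ for the
set of $C^2$ solutions of (\ref{eq}). The compactness question is whether, for
every $\epsilon>0$ and every integer $l\ge0$,
\begin{equation}\label{compact}
\|u\|_{C^l(M,g)}\le C(M,g,\epsilon,l)\qquad
\mbox{for all } u\in{\cal M}_p,\quad 1+\epsilon\le p\le n^*.
\end{equation}

Leaving aside the conformal class of the round sphere, (\ref{compact}) was
obtained by Schoen \cite{S3} for locally conformally flat metrics, by Li and Zhu
\cite{LiZhu} for $n=3$, and by Druet \cite{D} for $n=4,5$ (see also
\cite{LZ1}). With $W_g$ denoting the Weyl tensor, Li and Zhang \cite{LZ} treated
the two cases

\medskip
$1^\circ$. $3\le n\le7$,

$2^\circ$. $n\ge8$, and $|W_g|+|\nabla W_g|$ vanishes nowhere on $M$.

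\medskip\noindent
The purpose of this paper is to give a short proof of their theorem.

\begin{thm}[Li and Zhang]\label{main}
If $(M^n,g)$ is not locally conformally flat and satisfies $1^\circ$ or
$2^\circ$, then (\ref{compact}) holds for all $\epsilon>0$ and $l\ge0$.
\end{thm}

\begin{rem}\label{rem89}
The positive mass theorem is needed only in Case $1^\circ$. As in \cite{LZ}, it
also allows one to drop the condition on $|W_g|+|\nabla W_g|$ when $n=8,9$. For
the positive mass theorem in these dimensions see \cite{BHHSZ,BW}.
\end{rem}

\begin{rem}
Marques \cite{M} independently proved Case $1^\circ$, and Case $2^\circ$ when
$|W_g|>0$. Khuri, Marques and Schoen \cite{KMS} derived compactness from the
positive mass theorem for all $n\le24$. Compactness can fail for $n\ge25$
\cite{B,BM}, and for $n\ge52$ it can fail even if $|\nabla^2W_g|>0$ on $M$
\cite{GLM}.
\end{rem}

Most of the work in \cite{LZ,M,KMS} goes into describing a blowing-up solution
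on a ball of fixed size, so that a Pohozaev identity can be evaluated there. In
\cite{LZ} this is done by moving spheres, with auxiliary functions that are
improved by iteration. In \cite{M,KMS} it is done through the theory of isolated
simple blow-up points. We neither prove nor use such a description, and we never
ask where other bubbles might be.

Our argument is as follows. Rescaled at its maximum, the solution becomes a
function $v$ close to the standard bubble $U$. The derivative $Z$ of $U$ under
dilations is positive outside the unit ball. We test the equation of $v$ against
a single function $\psi$, the Green's potential on $M$ of a cut-off of
$-\Delta Z$. Outside a fixed ball $\psi$ is positive, and there Young's
inequality eliminates $v$ from the resulting identity. Inside the ball the
error is quadratic in $v-U$, and a lower bound for $v$, which also comes from
convexity, suffices to control it. What remains is an inequality about the
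linear operator $L_g$, Theorem \ref{est}. Its leading terms are the Weyl tensor
and the mass. All dimensions and all exponents are handled together.

The closest earlier arguments are in two recent papers. Han, Jiang, Wang, Xiong
and Zhang \cite{HJWXZ}, studying isolated singularities, test against an
extension of the dilation mode that has one sign outside a fixed ball, and they
use convexity to fix the sign of the nonlinear remainder. That mechanism is also
the basis of our proof. Their test function solves an exterior linearized problem
around the corrected bubble of \cite{KMS}, and their contradiction comes from a
boundary term much larger than the mass term needed here. Li and Nguyen \cite{LN}
prove Case $2^\circ$ for $p=n^*$, within a theorem on fully nonlinear equations,
without a Pohozaev identity. They pass from a one-sided bound to a two-sided
local bound by the Harnack inequality and a Liouville theorem, as we do in Lemma
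\ref{core}; the normalization argument in that lemma goes back to Chen and Lin
\cite{CL}. The proof in \cite{LN} uses corrected bubbles, barriers and an
induction on the order of vanishing of $W_g$.

What is added here is the global choice of $\psi$, combined with Young's
inequality. This removes correctors, barriers and iteration, and it reaches both
the mass term and the subcritical exponents. The tools themselves are classical.
Green's potentials of bubbles were used by Bahri and Coron \cite{BC}, and
eliminating the unknown by Young's inequality is the device of Baras and Pierre
\cite{BP} and of Mitidieri and Pohozaev \cite{MP}. Sections 3 and 4 are versions
of the test function computations of Aubin \cite{A}, Schoen \cite{S1}, Lee and
Parker \cite{LP}, and Hebey and Vaugon \cite{HV}. For the form in which the mass
appears, compare Hermann and Humbert \cite{HH}.

\section{Main estimates}

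If (\ref{eq}) has a solution, pairing it with the first eigenfunction shows that
the first eigenvalue $\kappa$ of $-L_g$ is positive. We assume this from now on.
Then $L_g$ obeys the maximum principle, and the Green's function of $-L_g$
satisfies (see \cite[Appendix A]{DHR})
\begin{equation}\label{green}
C^{-1}d_g(P,Q)^{2-n}\le G_g(P,Q)\le Cd_g(P,Q)^{2-n}.
\end{equation}

To prove (\ref{compact}) it is enough to bound $\max_Mu$ from above. Indeed,
$\kappa\int u^2\le n(n-2)\int u^{p+1}$ bounds $\max_M u$ from below, the Harnack
inequality then bounds $\min_Mu$ from below, and elliptic estimates give the
rest. So we suppose, until the end of Section 4, that
$$
u_k\in{\cal M}_{p_k},\qquad 1+\epsilon\le p_k\le n^*,\qquad
u_k(P_k)=\max_Mu_k\to\infty .
$$
Put $\lambda_k=u_k(P_k)^{-(p_k-1)/2}\to0$ and $\tau_k=n^*-p_k\ge0$. We pass to
subsequences freely, take $k$ large, and often omit the index $k$. Constants do
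not depend on $k$.

By \cite[Theorem 5.1]{LP} and its proof, there are metrics
$g_k=f_k^{4/(n-2)}g$, with $f_k(P_k)=1$ and $df_k(P_k)=0$, such that in
$g_k$-normal coordinates $x$ at $P_k$, with $r=|x|$,
\begin{equation}\label{cnc}
\det g_k=1+O(r^{n+8}),\quad R_{g_k}=O(r^2),\quad
\Delta R_{g_k}(0)=-\tfrac16|W_{g_k}(0)|^2.
\end{equation}
The factor $f_k$ is built from finitely many derivatives of $g$ at $P_k$, and
$\log f_k$ can be taken bounded in every $C^l(M)$. Hence we may assume that
$P_k$, $f_k$ and the coordinate charts converge smoothly. Then (\ref{cnc}) holds
for $k=\infty$ as well. Fix a small $r_0>0$ and let $\Omega=\{r<2r_0\}$. Fix
also a cut-off function $\chi=\chi(r)$ with compact support in $\Omega$, such
that $0\le\chi\le1$ and $\chi=1$ for $r\le r_0$.

In this section $M$ carries the metric $\tilde g=\lambda^{-2}g_k$, with volume
element $dV$ and normal coordinates $y=x/\lambda$. We write
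$B_\rho=\{|y|<\rho\}$ and $\y=(1+|y|^2)^{1/2}$. Note that $\lambda\y\le C$ in
$\Omega$. By conformal covariance, $v=u_k/(u_k(P_k)f_k)$ satisfies
\begin{equation}\label{v}
-L_{\tilde g}v=F(v):=n(n-2)f_k^{-\tau}v^p\qquad\mbox{on } M,
\end{equation}
with $v(0)=1$, $\nabla v(0)=0$ and $0<v\le1/f_k$. Thus $v$ converges in
$C^2_{loc}(\R^n)$ to a positive solution of $-\Delta U=n(n-2)U^{p_\infty}$ with
$U(0)=\max U=1$. There is no such solution if $1<p_\infty<n^*$ \cite{GS}, and
for $p_\infty=n^*$ the only one is $\y^{2-n}$ \cite{CGS}. Therefore
$$
\tau\to0,\qquad v\to U=\y^{2-n}\quad\mbox{in } C^2_{loc}(\R^n).
$$

Let $F_0(t)=n(n-2)t^{n^*}$, $V=F_0'(U)=n(n+2)\y^{-4}$, and
$$
Z=-U-\frac2{n-2}\,y\cdot\nabla U=\frac{|y|^2-1}{|y|^2+1}\,U .
$$
Then $-\Delta U=F_0(U)$ and $-\Delta Z=VZ$. Since $VU=n^*F_0(U)$, Green's
formula gives
\begin{equation}\label{orth}
\int_{\R^n}F_0(U)Z\,dy=0.
\end{equation}

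All errors will be measured with the single exponent
$$
\alpha=\min\Big\{\frac n2-\frac34,\ \frac{15}4\Big\}.
$$
It satisfies $\frac34\le\alpha<\min\{4,n-2\}$ and $2\alpha\le n-\frac32$, with
equality in the last relation when $n\le9$. For $\phi=U$ or $Z$, put
$E[\phi]=L_{\tilde g}(\chi\phi)-\chi\Delta\phi$. On radial functions
$\Delta_{\tilde g}-\Delta=(\partial_{|y|}\log\sqrt{\det\tilde g})\,\partial_{|y|}$.
So (\ref{cnc}) gives, in $\Omega$,
\begin{equation}\label{E}
E[\phi]=-c(n)R_{\tilde g}\chi\phi+O(\lambda^n),\qquad
|E[\phi]|\le C\lambda^\alpha\y^{\alpha-n},
\end{equation}
where we used $R_{\tilde g}=O(\lambda^4|y|^2)$ and $\lambda\y\le C$.

Let $\G=(-L_{\tilde g})^{-1}$. By conformal covariance, (\ref{green}) holds for
$\tilde g$ with a uniform constant. Hence $\G$ preserves positivity, and by the
usual estimate for Newtonian potentials, if $0<s<n-2$ and $\phi$ is supported in
$\Omega$,
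\begin{equation}\label{pot}
|\phi|\le\y^{-2-s}\quad\Longrightarrow\quad|\G\phi|\le C(s)\y^{-s}
\quad\mbox{in }\Omega.
\end{equation}
Set $\zeta=\G E[U]$ and $\eta=\G E[Z]$. Then
\begin{equation}\label{proj}
\G(\chi F_0(U))=\chi U+\zeta,\qquad \psi:=\G(\chi VZ)=\chi Z+\eta,
\end{equation}
and by (\ref{E}) and (\ref{pot}),
\begin{equation}\label{small}
|\zeta|+|\eta|+(1-\chi)U\le C\lambda^\alpha\y^\alpha U\qquad\mbox{in }\Omega.
\end{equation}

The main estimate concerns a quantity that depends on $u_k$ only through $P_k$
and $\lambda_k$.

\begin{thm}\label{est}
In every dimension $n\ge3$,
$$
I_k:=\int_M(\chi U+\zeta)\,E[Z]\,dV\le C\lambda_k^{2\alpha}.
$$
\end{thm}

Write $w=v-U$ in $\Omega$, and $\mu=\lambda^\alpha+\tau$. We have
$F(U)=(f_kU)^{-\tau}F_0(U)$ and $F'(U)=\frac p{n^*}(f_kU)^{-\tau}V$. Since
$\tau\to0$ and $U\le1$, it follows that in $\Omega$
\begin{equation}\label{tau}
\Big|\frac{F(U)}{F_0(U)}-1\Big|+\Big|\frac{F'(U)}V-1\Big|\le C\tau\y^{1/4},
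\qquad F'(U)\ge V/C .
\end{equation}
The next lemma is all that we need to know about $w$.

\begin{lem}\label{core}
$|w|\le C\mu$ in $B_2$.
\end{lem}

\noindent{\bf Proof.} Let $w_-=\max\{-w,0\}$ and $\sigma=\mu+\sup_\Omega w_-$.
By the positivity and convexity of $F$, and by (\ref{tau}),
$$
F(v)-\chi F_0(U)\ge\chi\big(F'(U)w+F(U)-F_0(U)\big)
\ge-C\chi\y^{-3}(w_-+\tau)\quad\mbox{on } M.
$$
For any fixed $\rho\ge 2$, the right side is at least
$$
-C\chi\y^{-5/2}\Big(\tau+\sup_{B_\rho}|w|+\rho^{-1/2}\sigma\Big),
$$
with $C$ independent of $\rho$. By (\ref{v}) and (\ref{proj}),
$$
w=\zeta-(1-\chi)U+\G\big(F(v)-\chi F_0(U)\big)\qquad\mbox{in }\Omega .
$$
So (\ref{small}), and (\ref{pot}) with $s=\frac12$, give
$\sigma\le C(\mu+\sup_{B_\rho}|w|+\rho^{-1/2}\sigma)$. For a large fixed
$\rho=\rho_0$ we obtain
\begin{equation}\label{sigma}
\sigma\le C\mu+C\sup_{B_{\rho_0}}|w|.
\end{equation}

On each fixed ball,
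$$
L_{\tilde g}w+qw=F_0(U)-F(U)-E[U]=O(\mu),
$$
where $q=\int_0^1F'(U+tw)\,dt\to V$ uniformly. The function $w+\sigma$ is
nonnegative, equals $\sigma$ at the origin, and satisfies
$(L_{\tilde g}+q)(w+\sigma)=O(\sigma)$. By the Harnack inequality
\cite[Theorems 8.17 and 8.18]{GT},
$$
\sup_{B_\rho}|w|\le C(\rho)\sigma\qquad\mbox{for each fixed }\rho.
$$
It remains to show that $\sigma\le C\mu$. Otherwise $\mu/\sigma\to0$ along a
subsequence, and $w/\sigma$ converges in $C^1_{loc}(\R^n)$ to a function
$\varphi$ with
$$
\Delta\varphi+V\varphi=0,\qquad\varphi\ge-1,\qquad
\varphi(0)=0,\qquad\nabla\varphi(0)=0.
$$
By Proposition \ref{liou} in Appendix A, $\varphi\equiv0$. This contradicts
(\ref{sigma}). \ep

\noindent{\bf Proof of Theorem \ref{est}.}

\noindent{\bf Step 1.} {\it Testing with $\psi$.}
By (\ref{small}), $\psi\ge1/C$ on $\partial B_2$. Outside $B_2$ we have
$-L_{\tilde g}\psi=\chi VZ\ge0$, so the maximum principle gives
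$\psi\ge G_{\tilde g}(P_k,\cdot)/C$ there. Thus
\begin{equation}\label{psi}
\psi>0\ \mbox{ on } M\setminus B_2,\qquad
\psi\ge U/C\ \mbox{ in }\Omega\setminus B_2 .
\end{equation}
Also, by (\ref{small}) and (\ref{tau}),
\begin{equation}\label{lin}
|\psi|\le CU,\qquad|F'(U)\psi-VZ|\le C\mu\y^\alpha VU\qquad\mbox{in }\Omega .
\end{equation}
Multiplying (\ref{v}) by $\psi$ gives $\int_MF(v)\psi\,dV=\int_M\chi VZv\,dV$.
Since $(1-\chi)F(v)\psi\ge0$, we get
$\int\chi(F(v)\psi-VZv)\,dV\le0$. Equivalently,
\begin{equation}\label{test}
\int\chi\big(F(U)\psi-VZU\big)\,dV\le-\int\chi N\,dV,
\end{equation}
where $N=(F(v)-F(U))\psi-VZw$.

\medskip
\noindent{\bf Step 2.} {\it We have $N\ge-C\mu^2\y^{-n-1}$ in $\Omega$.}
In $B_2$, Lemma \ref{core} and (\ref{lin}) give
$$
N=\big(F(v)-F(U)-F'(U)w\big)\psi+\big(F'(U)\psi-VZ\big)w=O(\mu^2).
$$
In $\Omega\setminus B_2$ put $t=v/U$ and $\theta=VZ/(F'(U)\psi)$. By
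(\ref{tau}), (\ref{psi}) and (\ref{lin}), we have $0\le\theta\le C$ and
$|\theta-1|\le C\mu\y^\alpha$. Young's inequality
$p\theta t\le t^p+(p-1)\theta^{p/(p-1)}$ shows that, whatever the value of $t$,
$$
N=F(U)\psi\,\big[t^p-1-p\theta(t-1)\big]
\ge F(U)\psi\,\big[p\theta-1-(p-1)\theta^{\frac p{p-1}}\big].
$$
The last bracket and its derivative vanish at $\theta=1$, so the bracket is at
least $-C(\theta-1)^2$. Hence $N\ge-C\mu^2\y^{2\alpha-2n+1/4}$. This proves
Step 2, because $2\alpha\le n-\frac32$.

\medskip
\noindent{\bf Step 3.} {\it The left side of (\ref{test}).}
Using $\psi=\chi Z+\eta$ and $VU=n^*F_0(U)$, we write it as
$$
\int\chi F_0(U)\eta\,dV+\int(\chi^2-n^*\chi)F_0(U)Z\,dV
+\int\chi\big(F(U)-F_0(U)\big)\psi\,dV .
$$
The first integral equals $I_k$, by (\ref{proj}) and the symmetry of $\G$. The
second is $O(\lambda^n)$ by (\ref{orth}), since $F_0(U)Z=O(\y^{-2n})$ and
$$
(\chi^2-n^*\chi)\sqrt{\det\tilde g}
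=1-n^*+O\big(\min\{1,|\lambda y|^{n+8}\}\big)\qquad\mbox{on }\R^n.
$$
The third is zero if $\tau=0$. If $\tau>0$, then
$((f_kU)^{-\tau}-1)/\tau\to-\log U$ and $\psi\to Z$ pointwise. By (\ref{tau}),
(\ref{lin}) and dominated convergence, the third integral is therefore
$(c_0+o(1))\tau$, where by (\ref{orth})
$$
c_0=-\int_{\R^n}F_0(U)Z\log U\,dy
=\frac{n-2}2\int_{\R^n}F_0(U)Z\log\frac{1+|y|^2}2\,dy .
$$
The last integrand is positive for $|y|\ne1$, so $c_0>0$.

Steps 1--3 give $I_k+(c_0+o(1))\tau\le C\lambda^{2\alpha}+C\tau^2$. Since
$0\le\tau\to0$, the theorem follows. \ep

\section{Proof of Theorem \ref{main} in Case $2^\circ$}

It remains to expand $I_k$. A bar will denote the mean over the sphere $|x|=r$,
and $\|\cdot\|$ the $L^2$ norm for the normalized measure on the unit sphere.
For $k\le\infty$, write the matrix of $g_k$ as $\exp(H_2+H_3+O(r^4))$, with
$H_j$ a homogeneous polynomial of degree $j$. Since odd polynomials have mean
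zero,
$$
\bar R_{g_k}(r)=-a_kr^2+b_kr^4+O(r^6).
$$
The following fact is essentially contained in \cite{LP,HV}; see also
\cite[Remark 3.3]{LN}. A proof is given in Appendix B.

\begin{lem}\label{curv}
$a_k\ge0$, \ $\|H_2\|\le C\sqrt{a_k}$, \ and \
$b_k\le-\frac32\|H_3\|^2+C\sqrt{a_k}$.
\end{lem}

For $j=2,4$, let $J_j=\int\chi^2|y|^jUZ\,dy$. If $n\le j+4$, then
$J_j\to+\infty$. If $n>j+4$, an integration by parts shows that
$$
J_j\to\int_{\R^n}|y|^jUZ\,dy=\frac{j+2}{n-2}\int_{\R^n}|y|^jU^2\,dy>0 .
$$
Define $S_k(r)$ and $D_k$ by
$$
\begin{array}{lll}
S_k=0,&D_k=0,&\mbox{if } n\le5,\\[2pt]
S_k=-a_kr^2,&D_k=c(n)a_k\lambda^4J_2,&\mbox{if } n=6,7,\\[2pt]
S_k=-a_kr^2+b_kr^4,\quad&D_k=c(n)(a_k\lambda^4J_2-b_k\lambda^6J_4),\quad
&\mbox{if } n\ge8 .
\end{array}
$$

\begin{prop}\label{exp}
Write $I_k=D_k+\lambda^{n-2}T_k$. If $n\le9$, then $T_k$ has a finite limit
$T_\infty$. If $n\ge10$, then $\lambda^{n-2}T_k=O(\lambda^{2\alpha})$.
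\end{prop}

\noindent{\bf Proof.} We return to the variable $x$. Let $U_k,Z_k,\zeta_k$ be
the functions $U,Z,\zeta$ multiplied by $\lambda^{2-n}$, and let
$\E_k[\phi]=L_{g_k}(\chi\phi)-\chi\Delta_x\phi$. Then
$|Z_k|\le U_k=(\lambda^2+r^2)^{1-n/2}$ and $-L_{g_k}\zeta_k=\E_k[U_k]$.
Estimates (\ref{E}) and (\ref{small}) become
\begin{gather}
\E_k[Z_k]=-c(n)R_{g_k}\chi Z_k+O(1),\label{x1}\\
|\E_k[U_k]|+|\E_k[Z_k]|\le C(\lambda+r)^{\alpha-n},\qquad
|\zeta_k|\le C(\lambda+r)^{\alpha+2-n}.\label{x2}
\end{gather}
We have $\lambda^{2-n}D_k=-c(n)\int\chi^2S_kU_kZ_k\,dx$, and
$R_{g_k}-\bar R_{g_k}$ integrates to zero against radial functions. Hence
$T_k=\int_\Omega t_k\,dx$, where
\begin{equation}\label{tk}
t_k=(\chi U_k+\zeta_k)\,\E_k[Z_k]\sqrt{\det g_k}
+c(n)\chi^2(R_{g_k}-\bar R_{g_k}+S_k)U_kZ_k .
\end{equation}
By (\ref{x1}) and (\ref{cnc}),
$$
t_k=\zeta_k\,\E_k[Z_k]\sqrt{\det g_k}
-c(n)\chi^2(\bar R_{g_k}-S_k)U_kZ_k+O(r^{2-n}).
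$$
In each of the three ranges of $n$,
$|\bar R_{g_k}-S_k|\le C(\lambda+r)^{2\alpha-2}$. With (\ref{x2}) this gives
$$
|t_k|\le C(\lambda+r)^{2\alpha+2-2n}+Cr^{2-n}.
$$
If $n\ge10$, then $2\alpha+2<n$, and integration gives
$T_k=O(\lambda^{2\alpha+2-n})$.

If $n\le9$, then $|t_k|\le Cr^{\frac12-n}$, which is integrable. Away from the
origin, $U_k$ and $Z_k$ converge smoothly to $U_\infty=Z_\infty=r^{2-n}$. Since
$G_{g_k}(P,Q)=G_g(P,Q)/(f_k(P)f_k(Q))$, dominated convergence and (\ref{x2})
show that, for $x\ne0$,
$$
\zeta_k(x)\to\zeta_\infty(x):=
\int_M G_{g_\infty}(x,\cdot)\,\E_\infty[r^{2-n}]\,dV_{g_\infty}.
$$
Thus $T_k\to T_\infty=\int_\Omega t_\infty\,dx$, where $t_\infty$ is given by
(\ref{tk}) with $k=\infty$. \ep

\begin{cor}\label{weyl}
If $n\ge6$, then $a_\infty=0$ and $(g_\infty)_{ij}=\delta_{ij}+O(r^3)$. If
$n\ge8$, then also $b_\infty=0$ and $(g_\infty)_{ij}=\delta_{ij}+O(r^4)$.
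\end{cor}

\noindent{\bf Proof.} By Theorem \ref{est} and Proposition \ref{exp},
$D_k\le C(\lambda^{n-2}+\lambda^{2\alpha})$. For $n=6$ this gives
$a_kJ_2\le C$, while $J_2\to\infty$. For $n\ge7$ it gives $a_kJ_2\le o(1)$, since
$J_4=O(|\log\lambda|)$ when $n\ge8$. In both cases $a_\infty=0$, and Lemma
\ref{curv} shows that $H_2=0$ for $g_\infty$.

For $n\ge8$ we drop the nonnegative term $a_k\lambda^4J_2$ and get
$-b_kJ_4\le C(\lambda^{n-8}+\lambda^{1/2})$. If $n=8$, then $J_4\to\infty$. If
$n\ge9$, the right side tends to zero. In both cases $b_\infty\ge0$, and Lemma
\ref{curv} forces $b_\infty=0$ and $H_3=0$. \ep

When $n\ge8$, Corollary \ref{weyl} shows that the curvature tensor of $g_\infty$
is $O(r^2)$. By the conformal invariance of the Weyl tensor, $W_g$ and
$\nabla W_g$ both vanish at $P_\infty$. This is excluded in Case $2^\circ$, so
Theorem \ref{main} is proved in that case. \ep

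\section{Proof of Theorem \ref{main} in Case $1^\circ$}

We use the positive mass theorem of Schoen and Yau in the following form; see
\cite{SY,S2} and \cite[Theorem 10.1]{LP}. {\it Let $(X^n,\hat g)$, $3\le n\le7$,
be complete, connected and scalar flat. Suppose that the complement of a compact
set is the exterior of a ball in $\R^n$, with coordinates $z$ in which
$\partial^l(\hat g_{ij}-\delta_{ij})=O(|z|^{-\beta-l})$ for $l=0,1,2$ and some
$\beta>\frac{n-2}2$. Then
$$
m(\hat g):=\lim_{s\to\infty}\int_{|z|=s}
(\partial_j\hat g_{ij}-\partial_i\hat g_{jj})\frac{z^i}s\,dS>0,
$$
unless $(X,\hat g)$ is isometric to $\R^n$.}

Let $n\le9$, so that $\alpha>\frac{n-2}2$. By Corollary \ref{weyl} (and
trivially if $n\le5$),
\begin{equation}\label{flat}
S_\infty=0,\qquad e_{ij}:=(g_\infty)_{ij}-\delta_{ij}=O(r^\alpha).
\end{equation}
Put $\Gamma=\chi r^{2-n}+\zeta_\infty$ on $X=M\setminus\{P_\infty\}$. On $X$ we
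have $\E_\infty[r^{2-n}]=L_{g_\infty}(\chi r^{2-n})$, and so
$L_{g_\infty}\Gamma=0$. By (\ref{cnc}),
$\partial^l\E_\infty[r^{2-n}]=O(r^{\alpha-n-l})$. Together with (\ref{x2}) and
Schauder estimates on dyadic annuli, this gives
\begin{equation}\label{z}
\partial^l\zeta_\infty=O(r^{\alpha+2-n-l}),\qquad l\ge0 .
\end{equation}
In particular $\Gamma>0$ near $P_\infty$, and hence on $X$ by the maximum
principle. So $\hat g=\Gamma^{4/(n-2)}g_\infty$ is a complete scalar flat metric
on $X$.

\begin{lem}\label{mass}
The metric $\hat g$ has the decay required above, with $\beta=\alpha$, and
$T_\infty=c(n)\,m(\hat g)$.
\end{lem}

\noindent{\bf Proof.} Since $S_\infty=0$, the last term of (\ref{tk}) has mean
zero on spheres when $k=\infty$. Green's formula, (\ref{cnc}) and (\ref{z}) then
give
\begin{align}
T_\infty&=\lim_{\rho\to0}\int_{M\setminus\{r\le\rho\}}
\Gamma\,L_{g_\infty}(\chi r^{2-n})\,dV_{g_\infty}\nonumber\\
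&=\lim_{\rho\to0}\int_{r=\rho}
\big(r^{2-n}\partial_r\Gamma-\Gamma\,\partial_rr^{2-n}\big)\,dS
=|\mathbb S^{n-1}|\lim_{r\to0}r^{3-n}\big(r^{n-2}\bar\zeta_\infty\big)'.
\label{T}
\end{align}

Let $z=x/r^2$ and $s=|z|=1/r$. The Jacobian matrix $\partial x/\partial z$ is
$r^2$ times the reflection in $x^\perp$, and $e_{ij}x^j=0$ by the Gauss lemma.
Hence, in the coordinates $z$,
$$
\hat g_{ij}=\Phi\,(\delta_{ij}+e_{ij}),\qquad
\Phi=(1+r^{n-2}\zeta_\infty)^{\frac4{n-2}}.
$$
The decay follows from (\ref{flat}) and (\ref{z}). Taking derivatives in $z$, we
have $z^i\partial_je_{ij}=-\mathrm{tr}\,e$. By (\ref{cnc}) and (\ref{flat}),
$\mathrm{tr}\,e=O(s^{-2\alpha})$ and
$\partial\,\mathrm{tr}\,e=O(s^{-2\alpha-1})$. Therefore
\begin{align*}
(\partial_j\hat g_{ij}-\partial_i\hat g_{jj})\frac{z^i}s
&=(1-n)\,\partial_s\Phi+O(s^{-2\alpha-1})\\
&=c(n)^{-1}r^2\partial_r(r^{n-2}\zeta_\infty)+O(s^{-2\alpha-1}).
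\end{align*}
Integrate over $|z|=s$, use $2\alpha>n-2$, and compare with (\ref{T}). \ep

Now assume $1^\circ$. Then $D_k\ge0$, so Theorem \ref{est} gives
$$
T_k\le\lambda^{2-n}I_k\le C\lambda^{1/2}\to0 .
$$
By Lemma \ref{mass}, $m(\hat g)\le0$, and by the positive mass theorem $\hat g$
is flat. The Weyl tensor of $g$ (the Cotton tensor, if $n=3$) therefore vanishes
on $X$, and by continuity on $M$. So $g$ is locally conformally flat, contrary
to hypothesis. This completes the proof of Theorem \ref{main}. \ep

\noindent{\bf Proof of Remark \ref{rem89}.} Let $n=8$ or $9$. By Lemma
\ref{curv},
$$
D_k\ge C^{-1}a_k\lambda^4-C\sqrt{a_k}\,\lambda^6|\log\lambda|
\ge-C\lambda^8|\log\lambda|^2 .
$$
The last quantity is $o(\lambda^{n-2})$. So again $T_\infty\le0$, and the
positive mass theorem in dimension $n$ gives the same contradiction. \ep

\section{Appendix A: The linearized equation}

The following is a one-sided form of the well-known nondegeneracy of $U$.

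\begin{prop}\label{liou}
Let $\Delta\varphi+V\varphi=0$ in $\R^n$, with $\varphi\ge-1$, $\varphi(0)=0$
and $\nabla\varphi(0)=0$. Then $\varphi\equiv0$.
\end{prop}

\noindent{\bf Proof.} For a spherical harmonic $Y$ of degree $j$, the function
$\varphi_Y(r)=\int_{\mathbb S^{n-1}}\varphi(r\theta)Y(\theta)\,d\theta$ solves
$$
\varphi_Y''+\frac{n-1}r\varphi_Y'+\Big(V-\frac{j(j+n-2)}{r^2}\Big)\varphi_Y=0 .
$$
It is bounded near the regular singular point $r=0$, so it is given there by a
power series $c\,r^j(1+O(r^2))$. For $j=0,1$ the conditions at the origin force
$c=0$, that is, $\varphi_Y\equiv0$. In particular $\varphi$ has mean zero on
every sphere $|y|=r$. Since $\varphi\ge-1$, the mean of $|\varphi|$ is at most
$2$. Thus every $\varphi_Y$ is bounded on $(0,\infty)$.

Suppose that $j\ge2$ and, say, $c>0$. The positive function $\omega=-U'$ solves
the equation with $j=1$, so $\xi=\varphi_Y/\omega$ satisfies
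$$
(r^{n-1}\omega^2\xi')'=(j-1)(j+n-1)\,r^{n-3}\omega^2\xi .
$$
Both $\xi$ and $\xi'$ are positive for small $r$. By this equation they stay
positive, and $r^{n-1}\omega^2\xi'$ increases. For large $r$, $\omega$ is
comparable to $r^{1-n}$, so $\xi'\ge r^{n-1}/C$ and $\varphi_Y\ge r/C$. This
contradicts the boundedness of $\varphi_Y$. Hence all $\varphi_Y$ vanish. \ep

\section{Appendix B: Spherical means of the scalar curvature}

\noindent{\bf Proof of Lemma \ref{curv}.} By (\ref{cnc}),
$a_k=|W_{g_k}(0)|^2/(12n)$. The condition on $\det g_k$ makes the Ricci tensor
vanish at $0$, so the curvature tensor there equals $W_{g_k}(0)$. This gives
$\|H_2\|\le C\sqrt{a_k}$.

Write $g_k=\exp h$. Then $hx=0$ and $\mathrm{tr}\,h=O(r^{n+8})$. We use the
second order expansion of the scalar curvature \cite[Proposition 26]{B}, to
which the trace of $h$ contributes only $O(r^{n+6})$:
\begin{align*}
R_{g_k}={}&\mathrm{div}\,(\mathrm{div}\,h-h\,\mathrm{div}\,h)
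+\tfrac12|\mathrm{div}\,h|^2-\tfrac14|\partial h|^2\\
&+O\big(|h|^2|\partial^2h|+|h||\partial h|^2+r^{n+6}\big).
\end{align*}
Here all operations are Euclidean. If a vector field is tangent to the spheres
$|x|=r$, its divergence has mean zero on each of them. Since
$x\cdot\mathrm{div}\,h=-\mathrm{tr}\,h$ and $hx=0$, the first term has mean
$O(r^{n+6})$. Put $H=H_3$ and $Q=\mathrm{div}\,H$. Comparing coefficients of
$r^4$, we find
\begin{equation}\label{b}
b_k=\tfrac12\|Q\|^2-\tfrac14\|\partial H\|^2+O(\|H_2\|).
\end{equation}

The field $Q$ is homogeneous of degree two, and $x\cdot Q=0$. Also
$\mathrm{div}\,Q=0$, because it is the linear Taylor term of $R_{g_k}=O(r^2)$.
Then $0=\Delta(x\cdot Q)=x\cdot\Delta Q$, and $\Delta Q$ is constant. So the
components of $Q$ are harmonic, and $\|\partial Q\|^2=2(n+2)\|Q\|^2$.

The cubic field $Q_j\partial_jQ$ has divergence $\partial_iQ_j\,\partial_jQ_i$,
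and its scalar product with $x$ is $-|Q|^2$. By the divergence theorem, the mean
of $\partial_iQ_j\,\partial_jQ_i$ on the unit sphere is $-(n+2)\|Q\|^2$. Hence
the symmetric part $\Sigma$ of $\partial Q$ satisfies
$\|\Sigma\|^2=\frac{n+2}2\|Q\|^2$.

Since $HQ$ is tangent to spheres, $\mathrm{div}(HQ)=|Q|^2+H_{ij}\Sigma_{ij}$ has
mean zero. Therefore $\|Q\|^2\le\|H\|\,\|\Sigma\|$, which gives
$$
\|Q\|^2\le\frac{n+2}2\,\|H\|^2 .
$$
Finally, $H$ is odd and homogeneous of degree three. The Poincar\'e inequality
on the sphere gives $\|\partial H\|^2\ge(9+n-1)\|H\|^2$. Inserting these two
bounds in (\ref{b}), we obtain $b_k\le-\frac32\|H\|^2+C\sqrt{a_k}$. \ep

\end{document}
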